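\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[plain]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setenumerate[0]{label=\textup{(\alph*)}}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zo}{\zeta_{\mathrm{o}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand\dif{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
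\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Square discriminants and Galois groups of\\ (skew-)reciprocal Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11C08, 11R32, 11R09. Secondary: 11M26, 11P21.}
\keywords{Littlewood polynomials, square discriminant, hyperoctahedral group, secondary terms}

\begin{abstract}
Hokken found the leading term of the number of reciprocal or skew-reciprocal polynomials of even degree with coefficients $\pm1$ and square discriminant. We prove a two-term formula with a power-saving error, and include odd degrees. Given the Riemann hypothesis, the exponent of the error is optimal. In even degree, the same formula counts the polynomials whose Galois group is exactly the even part of the hyperoctahedral group. We deduce a bounded-height Van der Waerden--Bhargava theorem for these families.
\end{abstract}

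\maketitle

\section{Introduction}

\subsection*{Background and main results}
Van der Waerden's problem asks how often the Galois group $G_f$ of a random integer polynomial $f$ is smaller than it could be. For monic polynomials of fixed degree $n\geq3$ and height at most $H$, Bhargava \cite{Bhargava} proved that the probability is $\asymp H^{-1}$, as it is for reducibility. Reciprocal polynomials behave differently. Anderson, Bertelli and O'Dorney \cite{ABO} showed that for them the probability is $\asymp H^{-1}\log H$, and that the dominant cause is a square discriminant $\Delta(f)$.

Less is known when the coefficients are bounded and the degree grows. Irreducibility with high probability was proved by Breuillard and Varj\'u \cite{BV} under the Riemann hypothesis for Dedekind zeta functions. Unconditional results cover coefficients from $35$ or more consecutive integers \cite{BKK}, coefficients $\pm1$ in special degrees \cite{BHKP}, and coefficients $0,1$ \cite{Kogler}. Blachar, Breuillard and Kozma \cite{BBK} bound the probability of a square discriminant by $O(1/\log n)$ for coefficient laws of large entropy. For reciprocal polynomials, Hokken and Koukoulopoulos \cite{HK} narrow $G_f$ down to three groups with probability $1-O(n^{-c})$, under a Fourier condition that the coefficients $\pm1$ do not satisfy.

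We consider \emph{Littlewood polynomials}, whose coefficients are $\pm1$. Such a polynomial of degree $n$ is \emph{reciprocal} if $f(X)=X^nf(1/X)$, and \emph{skew-reciprocal} if $f(X)=(-1)^{n(n-1)/2}X^nf(-1/X)$; the latter forces $n$ to be even. Let $R_n$ and $S_n$ be the sets of monic members of these two families whose discriminant is a nonzero square. Throughout, $f$ is uniformly distributed in one of the families, and
\[
P_n=\Prob(\Delta(f)=\square\neq0),
\]
so that $2^{\lfloor n/2\rfloor}P_n$ is $|R_n|$ or $|S_n|$. For $n\equiv2,4\bmod 8$ one has $P_n=0$. The main theorem of Hokken \cite[Theorem 1.1]{Hokken} says that $P_n\sim A\log n/\sqrt n$ in the first two cases of the following table, in which $A_0=3^{1/4}\Gamma(\frac14)^2/\pi^3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{family}& n\bmod 8&\kappa&A\\ \hline
\text{reciprocal}&0,6&1/2&\Gamma(\frac14)^2/(2\pi^3)\\
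\text{skew-reciprocal}&0,6&1/2&\sqrt2/\pi^{3/2}\\
\text{reciprocal}&1,5&1&A_0\\
\text{reciprocal}&3&1&A_0/2\\
\text{reciprocal}&7&1&3A_0/2
\end{array}
\]
Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of the Riemann zeta function.

\begin{theorem}\label{thm:count}
In each of the five cases there is a constant $b$, given in \eqref{eq:b}, such that the error $E_n$ in
\[
P_n=\frac{A(\log n+b)+E_n}{n^{\kappa}}
\]
has the following properties.
\begin{enumerate}
\item We have $E_n\ll n^{\Theta/4-1/2+\epsilon}$. In particular, $E_n\ll n^{-1/4+\epsilon}$.
\item If $\Theta=\frac12$, then $E_n\ll n^{-3/8+\epsilon}$, and $E_n$ is not $o(n^{-3/8})$ along any of the listed residue classes.
\end{enumerate}
\end{theorem}

A proof of $\Theta\leq\frac78$ was released in \cite{OpenAI}, and a proof of $\Theta=\frac12$ has recently been announced, see \cite{RH}. Granting the latter, part (b) gives the exact exponent of the error with no hypothesis. We keep $\Theta$ in the statement so that nothing below depends on these preprints. Numerically, $b\approx6.2$ in the first case and $b\approx5.7$ in the second, which accounts for the slow convergence observed in \cite{Hokken}.

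For even $n$, the group $G_f$ lies in $W_n=C_2\wr\mathfrak S_{n/2}$, and $P_n$ is the probability that it lies in the subgroup $W_n^+$ of even permutations of the roots. This leaves open which group occurs, and even whether the polynomials counted are irreducible. Our second theorem settles both points.

\begin{theorem}\label{thm:galois}
Let $n$ be even. The following hold in both families, with an absolute constant $c>0$.
\begin{enumerate}
\item With probability $1-O(\exp(-n^c))$, either $f$ has a cyclotomic factor or $G_f\in\{W_n,W_n^+\}$.
\item $\Prob(G_f=W_n^+)=P_n+O(n^{-1+\epsilon})$.
\end{enumerate}
Thus, in even degree, Theorem \ref{thm:count} also holds with $\Prob(G_f=W_n^+)$ in place of $P_n$.
\end{theorem}

This leads to the bounded-height counterpart of the theorem in \cite{ABO}.

\begin{corollary}\label{cor:vdw}
Let $n$ be even. Put $\varrho_n=\sqrt{8/\pi}$ if the family is reciprocal and $n\equiv2\bmod3$, and $\varrho_n=0$ otherwise. Then $f$ is reducible with probability $\varrho_n/\sqrt n+O(1/n)$, and
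\[
\Prob(G_f\neq W_n)=P_n+\frac{\varrho_n}{\sqrt n}+O(n^{-1+\epsilon}).
\]
In particular, $\Prob(G_f\neq W_n)\sim\Prob(G_f=W_n^+)\sim A\log n/\sqrt n$ for $n\equiv0,6\bmod8$.
\end{corollary}

\subsection*{Outline}
In \S\ref{sec:factors} we recall the discriminant formula and prove an auxiliary estimate on noncyclotomic factors. In \S\ref{sec:counting} we write $P_n$ as a Mellin integral, starting in even degree from the Gaussian-weighted count of Pythagorean triples in \cite{Hokken}. Dirichlet series are a standard tool for such counts; see \cite{NR,KY}. Theorem \ref{thm:count} is proved in \S\ref{sec:proofcount}. In \S\ref{sec:sieve} we bound the multiple roots of $f$ modulo all primes at once. In \S\ref{sec:proofgalois} we deduce Theorem \ref{thm:galois} from this bound on the ramification, in the spirit of \cite{Osada,Bhargava}. Lastly, \S\ref{sec:question} answers a question of Hokken about odd degrees.

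\subsection*{Notation}
The degree $n$ is always large, and $\epsilon>0$ is arbitrarily small; implied constants may depend on $\epsilon$. We write $\M(g)$ for the Mahler measure, $\Phi_q$ for the $q$-th cyclotomic polynomial, $\chi_4$ for the nontrivial character modulo $4$, and $\zo(s)=(1-2^{-s})\zeta(s)$. We use the bound $\varphi(q)\geq\sqrt{q/2}$ without comment. The $a_j$ are independent uniform signs. Since $f$ and $-f$ have the same roots and discriminant, we do not require $f$ to be monic.

\section{Discriminants and irreducible factors}\label{sec:factors}

Put $\eta=1$ for the reciprocal family and $\eta=-1$ for the skew-reciprocal one. Define $C_j\in\Z[x]$ by $C_0=2$, $C_1=x$ and $C_{j+2}=xC_{j+1}-\eta C_j$, so that $C_j(X+\eta/X)=X^j+(\eta/X)^j$. For $n=2m$ we have
\begin{equation}\label{eq:F}
f(X)=X^mF(X+\eta/X),\qquad F=a_0+\sum_{j=1}^m a_jC_j.
\end{equation}
Thus $f=\pm\prod(X^2-\theta X+\eta)$, where $\theta$ runs over the roots of $F$. These factors have discriminants $\theta^2-4\eta$ and pairwise resultants $\eta(\theta-\theta')^2$, which gives the known formula (compare \cite[Lemma 2.2]{Hokken})
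\begin{equation}\label{eq:disc}
\Delta(f)=F(2\sqrt\eta)F(-2\sqrt\eta)\Delta(F)^2.
\end{equation}
For even $n$ the discriminant is odd, because $f$ divides $X^{n+1}-1$ modulo $2$.

In the rest of this section $n$ has either parity. The following estimate is needed for both main theorems.

\begin{proposition}\label{prop:factors}
The probability that $f$ has at least two noncyclotomic irreducible factors, counted with multiplicity, is $O(e^{-\sqrt n})$.
\end{proposition}

The proof is a union bound over the factor of smaller Mahler measure. The bound of Dubickas and Konyagin \cite{DK} on the number of candidates is too large for this, so we prove the weak subexponential bound that we need. Its first step is the energy inequality behind equidistribution theorems such as \cite{Bilu}. The use of quotients of bounded functions to study integral power series goes back to Salem \cite{Salem}.

\begin{lemma}\label{lem:mahler}
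The number of monic irreducible $g\in\Z[X]$ with $\deg g\leq k$ and $\M(g)\leq k^{1/3}$ is $e^{o(k)}$.
\end{lemma}

\begin{proof}
We count the polynomials $G(z)=\prod(1-\alpha z)$, where $\alpha$ runs over the roots of $g$. Put $\beta=\alpha$ if $|\alpha|\leq1$ and $\beta=1/\bar\alpha$ otherwise, and let $p_j=\sum\beta^j\in\R$. In $L^2$ of the unit circle,
\[
\log|G(z)|=\log\M(g)-\Re\sum_{j\geq1}p_jz^j/j.
\]
Let $\rho=1-k^{-2}$. For distinct roots we have
\[
|1-\rho\beta\bar\beta'|\geq\rho|1-\beta\bar\beta'|\geq\frac{\rho|\alpha-\alpha'|}{\max(1,|\alpha|)\max(1,|\alpha'|)},
\]
and on the diagonal $1-\rho|\beta|^2\geq k^{-2}$. Since $|\Delta(g)|\geq1$, it follows that
\begin{equation}\label{eq:energy}
\sum_{j\leq k^2}\frac{p_j^2}{j}\ll\sum_{j\geq1}\frac{\rho^jp_j^2}{j}=-\sum_{\alpha,\alpha'}\log|1-\rho\beta\bar\beta'|\ll k\log k.
\end{equation}

Let $J=\lfloor k/\sqrt{\log k}\rfloor$. For $j\leq J$, round $p_j/j$ to the nearest multiple $c_j$ of $k^{-1/2}$. By \eqref{eq:energy} and Cauchy--Schwarz, the integer vector $(\sqrt k\,c_j)_{j\leq J}$ has $\ell^1$-norm $O(k\log k)$. There are $\exp(O(J\log\log k))=e^{o(k)}$ such vectors. So it suffices to bound the class $\mathcal G$ of those $G$ that give one fixed vector.

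Put $E(z)=\exp(\sum_{j\leq J}c_jz^j)$. For $G\in\mathcal G$, let $\phi=\log|GE|-\log\M(g)$ on the circle. Using \eqref{eq:energy} for $J<j\leq k^2$ and $|p_j|\leq k$ for $j>k^2$, we get $\|\phi\|_2^2\ll(\log k)^{3/2}$. Let $H_2$ be the outer function with $H_2(0)=1$ and $\log|H_2|=\|\phi^+\|_1-\phi^+$ on the circle, where $\phi^+=\max(\phi,0)$. Put $H_1=GEH_2$. For large $k$ we have $\|H_2\|_\infty\leq k^{0.05}$ and $\|H_1\|_\infty\leq k^{0.4}$. Hence $v(G)=(k^{-0.4}H_1,k^{-0.05}H_2)$ satisfies $\|v(G)\|^2\leq2$ in the direct sum of two copies of the Hardy space.

Let $\Omega_j((h_1,h_2),(\tilde h_1,\tilde h_2))$ be the coefficient of $z^j$ in $h_1\tilde h_2-h_2\tilde h_1$. This is an alternating bilinear form of norm at most $1$. Write $\xi_j(G)$ for the coefficient of $z^j$ in $G$. If $G,\tilde G\in\mathcal G$ agree modulo $z^j$, then the identity $H_1\tilde H_2-H_2\tilde H_1=(G-\tilde G)EH_2\tilde H_2$ gives
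\begin{equation}\label{eq:omega}
\xi_j(G)-\xi_j(\tilde G)=k^{0.45}\,\Omega_j(v(G),v(\tilde G)).
\end{equation}
Now let $G$ be uniform in $\mathcal G$, and consider the martingale $v_j=\EE(v\mid\xi_1,\dots,\xi_j)$. Average \eqref{eq:omega} over $G$ with $\xi_1,\dots,\xi_j$ given, and over $\tilde G$ with $\xi_1,\dots,\xi_{j-1}$ given. The result is
\[
\xi_j-\EE(\xi_j\mid\xi_1,\dots,\xi_{j-1})=k^{0.45}\,\Omega_j(v_j-v_{j-1},v_{j-1}).
\]
Let $\sigma_j^2$ be the variance of $\xi_j$ given its predecessors. As martingale increments are orthogonal, we obtain $\sum_j\EE\sigma_j^2\leq4k^{0.9}$.

An integer-valued random variable of variance $\sigma^2$ has entropy at most $6\sigma$. Indeed, its expected distance $\mu$ from the integer nearest to its mean is at most $4\sigma^2$. Comparison with the two-sided geometric law of ratio $\mu/(1+\mu)$ then bounds the entropy by $\log(1+2\mu)+\mu\log(1+1/\mu)\leq3\sqrt\mu$. By the chain rule and Cauchy--Schwarz,
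\[
\log|\mathcal G|\leq6\sum_{j\leq k}\EE\sigma_j\leq12k^{0.95}.\qedhere
\]
\end{proof}

We use two results of Dobrowolski \cite{Dob}. Let $\alpha\neq0$ be an algebraic integer of degree $k$, not a root of unity, with minimal polynomial $g$. Then $\log\M(g)\gg(\log2k)^{-3}$, and $\deg\alpha^q<k$ for at most $\log k/\log2$ primes $q$.

\begin{proof}[Proof of Proposition \ref{prop:factors}]
Let $g\neq X$ be monic and irreducible of degree $k\leq n$. Two different multiples of $g$ cannot agree in all coefficients of $X^i$ with $|2i-n|\geq k$. The other coefficients of $f$ involve at least $(k-1)/2$ independent signs, so
\begin{equation}\label{eq:divides}
\Prob(g\text{ divides }f)\leq2^{-(k-1)/2}.
\end{equation}
For noncyclotomic $g$ we also use the separation argument of \cite{BV,Kogler}. Let $\alpha$ be a root of $g$. There is a prime $q\in[\log^5n,2\log^5n]$ with $\deg\alpha^q=k$, and then $\alpha^q$ has Mahler measure $\M(g)^q>\sqrt{n+1}$. By Landau's inequality, $\alpha^q$ is not a root of a nonzero polynomial of degree at most $n$ with coefficients in $\{0,\pm1\}$. So if $g$ divides $f$, the coefficients of $X^i$ with $2i\equiv n\bmod q$ are determined by the others. Hence $\Prob(g\text{ divides }f)\leq2^{-k_0}$, where $k_0=\lfloor n/\log^6n\rfloor$.

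Since $\M(f)\leq\sqrt{n+1}$, one of any two noncyclotomic factors has measure at most $(n+1)^{1/4}\leq k_0^{1/3}$. By Lemma \ref{lem:mahler}, the required probability is at most
\[
e^{o(k_0)}2^{-k_0}+\sum_{k>k_0}e^{o(k)}2^{-(k-1)/2}\ll e^{-k_0/4}.\qedhere
\]
\end{proof}

\section{An integral formula for the count}\label{sec:counting}

In this section we bring the five cases into a common form. For $\Re s>1$, let
\[
Z(s)=\sum_{u,v>0\text{ odd}}(u^4+v^4)^{-s/2}.
\]

\begin{proposition}\label{prop:mellin}
In each case of Theorem \ref{thm:count} we have $n^{\kappa+1/2}P_n=\cI(n)+O(n^\epsilon)$, where
\[
\cI(x)=\frac1{2\pi\ii}\int_{(2)}\cK(s)\frac{\zo(s)}{\zo(2s)}x^{s/2}\dif s
\]
and
\[
\cK(s)=\frac4\pi\times
\begin{cases}
2^s\,\Gamma(\frac s2)Z(s)&\text{for reciprocals of even degree},\\[2pt]
2^{s/2}\,\Gamma(\frac s2)\zo(s)L(s,\chi_4)&\text{for skew-reciprocals},\\[2pt]
3^{1/4}\,\Gamma(\frac14)\Gamma(\frac s2-\frac14)h(s)\zeta(2s-1)&\text{in odd degree}.
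\end{cases}
\]
Here $h(s)$ is $\frac12-4^{-s}$ if $n\equiv1\bmod4$, is $\frac12 4^{-s}$ if $n\equiv3\bmod8$, and is $\frac12(2^{-s}+4^{-s})$ if $n\equiv7\bmod8$.
\end{proposition}

In each case we reduce $P_n$ to a Gaussian sum and then apply
\begin{equation}\label{eq:cahen}
2e^{-t^2}=\frac1{2\pi\ii}\int_{(c)}\Gamma(s/2)t^{-s}\dif s\qquad(c,t>0).
\end{equation}

\subsection*{Even degree}
Let $n=2m$. By \eqref{eq:F} we have $F(\pm2\sqrt\eta)=Y_0\pm\sqrt\eta\,Y_1$, where $Y_0-a_0$ and $Y_1$ are twice the sums of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ independent signs. By \eqref{eq:disc}, $P_n$ is the probability that $Y_0^2-\eta Y_1^2$ is a square. For $n\equiv2,4\bmod8$ this number is $5\bmod8$, so $P_n=0$.

\begin{proof}[Proof of Proposition \ref{prop:mellin} for $n\equiv0,6\bmod8$]
Now $4\mid Y_1$, and each odd value of $Y_0$ determines $a_0$. The de Moivre--Laplace theorem gives, uniformly for odd $y$ and $z\in4\Z$,
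\[
\Prob(Y_0=y,\,Y_1=z)=\frac4{\pi n}e^{-(y^2+z^2)/2n}+O(n^{-3/2}).
\]
Outside the box $|y|,|z|\leq\sqrt n\log n$, both the probabilities and the Gaussian weights have total mass $O(n^{-2})$. Inside it, the divisor bound leaves $O(n^{1/2+\epsilon})$ pairs with $y^2-\eta z^2=\square$. Therefore
\[
nP_n=\frac4\pi\sum_{\substack{y\text{ odd},\ 4\mid z\\ y^2-\eta z^2=\square}}e^{-(y^2+z^2)/2n}+O(n^\epsilon).
\]

For $\eta=1$, the pairs are parametrised bijectively by $y+z=ku^2$ and $y-z=kv^2$, with $k\in\Z$ odd and $u,v>0$ odd and coprime. Then $y^2+z^2=k^2(u^4+v^4)/2$. Apply \eqref{eq:cahen}, the factor $2$ accounting for the sign of $k$. The sum over $k>0$ gives $\zo(s)$, and that over $(u,v)$ gives $Z(s)/\zo(2s)$.

For $\eta=-1$ and odd $c>0$, the number of pairs with $y^2+z^2=c^2$ is $r_2(c^2)/2$, where $r_2$ counts representations as a sum of two squares. Apply \eqref{eq:cahen} and the Euler product identity
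\[
\sum_{c>0\text{ odd}}r_2(c^2)c^{-s}=4\zo(s)^2L(s,\chi_4)/\zo(2s).\qedhere
\]
\end{proof}

\subsection*{Odd degree}
In this subsection $n=2m-1$. We can write
\[
f=\sum_{j=0}^{m-1}a_j(X^{m+j}+X^{m-1-j})=(X+1)X^{m-1}F(X+1/X)
\]
with $F\in\Z[x]$. Put
\[
U=F(2)=\sum_j a_j,\qquad V=F(-2)=\sum_j(-1)^j(2j+1)a_j.
\]
Formula \eqref{eq:disc}, applied to $f/(X+1)$, gives $\Delta(f)=UV^3\Delta(F)^2$.

\begin{lemma}\label{lem:double}
We have $P_n=\Prob(UV=\square\neq0)+O(n^{-3/2+\epsilon})$.
\end{lemma}

\begin{proof}
We must bound the probability that $f$ has a multiple root other than $\pm1$. Proposition \ref{prop:factors} handles noncyclotomic factors, and \eqref{eq:divides} handles the $\Phi_q$ with $q>\log^3n$. If $\Phi_q^2\mid f$ with $3\leq q\leq\log^3n$, then differentiating $e^{-\ii nt/2}f(e^{\ii t})$ at $t=2\pi/q$ gives
\[
\sum_j a_j(2j+1)\sin((2j+1)\pi/q)=0.
\]
The coefficients with $q\mid j$ are distinct and positive. By S\'ark\"ozy and Szemer\'edi \cite{SS}, a randomly signed sum of $N$ distinct positive numbers takes each value with probability $O(N^{-3/2})$. So this event has probability $O((q/n)^{3/2})$, and we sum over $q$.
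\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mellin} for odd $n$]
The numbers $c_j=((-1)^j(2j+1)-1)/4=0,-1,1,-2,\dots$ form $m$ consecutive integers, with mean $\bar c=0$ for odd $m$ and $\bar c=-\frac12$ for even $m$. As $(V-U)/4=\sum c_ja_j$, all values $(u,v)$ of $(U,V)$ satisfy
\begin{equation}\label{eq:cong}
u\equiv m\bmod2,\qquad v-u\equiv\begin{cases}4\bmod8&\text{if }m\equiv2\bmod4,\\0\bmod8&\text{otherwise.}\end{cases}
\end{equation}
For such a pair,
\[
\Prob(U=u,V=v)=\frac1{\pi^2}\iint_{[-\pi/2,\pi/2]^2}e^{-\ii(u\xi+(v-u)\omega/4)}\prod_j\cos(\xi+c_j\omega)\dif\xi\dif\omega.
\]
On this square,
\[
2\sum_j\sin^2(\xi+c_j\omega)=m-\frac{\sin m\omega}{\sin\omega}\cos(2\xi+2\bar c\omega)\gg m\min(1,\xi^2+m^2\omega^2).
\]
So the product is $O(n^{-3})$ unless $|\xi|+m|\omega|\leq m^{-1/2}\log m$. In that region it equals $\exp(-m\xi^2/2-m^3\omega^2/24)(1+O(n^{-1+\epsilon}))$. Hence, for $|u|\leq n^{1/2}\log n$ and $|v|\leq n^{3/2}\log n$,
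\[
\Prob(U=u,V=v)=\frac{16\sqrt3}{\pi n^2}\exp\Big(-\frac{u^2}n-\frac{3v^2}{n^3}\Big)+O(n^{-3+\epsilon}).
\]
This box contains $O(n^{1+\epsilon})$ pairs with $uv=\square\neq0$, and its complement has mass $O(n^{-2})$ by Hoeffding's inequality. We may thus sum the main term over all pairs that satisfy \eqref{eq:cong} and $uv=\square\neq0$, at a cost of $O(n^{-2+\epsilon})$.

By symmetry we take $u,v>0$ and multiply by $2$. Let $k=k(u)$ be the squarefree integer for which $u/k$ is a square, so that $v=kt^2$ with $t\geq1$. If $k$ is even, then $kt^2\equiv k,0\bmod8$ for $t$ odd, even respectively. If $k$ is odd, then $kt^2\equiv k,4,0\bmod8$ for $t\equiv\pm1,2,0\bmod4$ respectively. Hence the proportion $\delta(u)$ of classes $t\bmod4$ that satisfy \eqref{eq:cong} is as follows.
\[
\begin{array}{l|ccc}
&u\text{ odd}&\operatorname{ord}_2u=1,3,\dots&\operatorname{ord}_2u=2,4,\dots\\ \hline
m\text{ odd}&1/2&0&0\\
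m\equiv2\bmod4&0&0&1/4\\
m\equiv0\bmod4&0&1/2&1/4
\end{array}
\]
By monotonicity, the sum of $\exp(-3k^2t^4/n^3)$ over these $t$ is $\delta(u)\Gamma(\frac54)(n^3/3)^{1/4}k^{-1/2}+O(1)$. With Lemma \ref{lem:double}, this gives
\[
P_n=\frac4\pi\,3^{1/4}\Gamma(\tfrac14)\,n^{-5/4}\sum_{u\geq1}\frac{\delta(u)}{\sqrt{k(u)}}\,2e^{-u^2/n}+O(n^{-3/2+\epsilon}).
\]
It remains to apply \eqref{eq:cahen} with $s-\frac12$ in place of $s$, together with the Euler product
\[
\sum_{u\geq1}\delta(u)k(u)^{-1/2}u^{1/2-s}=h(s)\zeta(2s-1)\zo(s)/\zo(2s).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:proofcount}

We first collect the properties of $Z$. The proof of part (b) adapts the usual argument for Dirichlet series of degree zero; compare \cite{CG}.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item The function $(s-1)\Gamma(s/2)Z(s)$ is entire, decays faster than any power in vertical strips, and equals $\Gamma(\frac14)^2/32$ at $s=1$.
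\item The function $Z(s)/\zeta(2s)$ has a nonreal pole.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Gamma(s/2)Z(s)=\int_0^\infty\vartheta(t)^2t^{s/2-1}\dif t$ with $\vartheta(t)=\sum_{u>0\text{ odd}}e^{-tu^4}$. By Poisson summation, $\vartheta(t)-\frac18\Gamma(\frac14)t^{-1/4}$ and its derivatives vanish to infinite order at $0$. This gives the residue at $s=1$. Moreover, multiplying the integral by $s-1$ replaces $\vartheta^2$ by $-(2t\frac{\dif}{\dif t}+1)\vartheta^2$, which decays rapidly at $0$ and $\infty$ together with all its derivatives.

(b) We first show that
\begin{equation}\label{eq:Zbound}
Z(\sigma+\ii t)\ll|t|^{2-2\sigma}+\log|t|\qquad(-4\leq\sigma\leq2,\ |t|\geq2).
\end{equation}
Write $4Z(s)$ as a sum over all odd $u,v$. Split it with the weight $\omega((u^4+v^4)/R^4)$, where $\omega$ is smooth, compactly supported, and equal to $1$ near $0$. Apply Poisson summation to the outer part. Its zero frequency is a constant multiple of $R^{2-2s}(s-1)^{-1}\int_0^\infty\omega'(y)y^{(1-s)/2}\dif y$. In the other frequencies, integrate by parts $12$ times; the derivatives involved have $L^1$-norm $O((1+|s|)^{12}R^{-10-2\sigma})$. This continues $Z$ to the strip. The inner part is $O(R^{2-2\sigma}+\log R)$, so the choice $R=|t|$ proves \eqref{eq:Zbound}.

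Now write $Z(s)/\zeta(2s)=\sum_{N\geq1}w_NN^{-s/2}$, with $w_N\in\Z$, and suppose that all its poles are real. Take a smooth $\phi$ supported in $(-\frac14,\frac14)$ with $\phi(0)=1$, and let $\hat\phi(z)=\int\phi(x)e^{zx}\dif x$. Then
\[
w_N=\sum_{N'}w_{N'}\,\phi\Big(\frac N2\log\frac{N'}N\Big)=\frac1{2\pi\ii N}\int_{(2)}\frac{Z(s)}{\zeta(2s)}N^{s/2}\hat\phi(s/N)\dif s.
\]
Move the contour to $\Re s=-\frac72$, along horizontal lines on which $1/\zeta(2s)$ is polynomially bounded \cite[Theorem 9.7]{Titchmarsh}. The real poles contribute $O(N^{-1/2})$. On the new line, \eqref{eq:Zbound} and the functional equation of $\zeta$ give $Z(s)/\zeta(2s)\ll|s|^{3/2}$, so this line contributes $O(N^{-1-7/4+5/2})=O(N^{-1/4})$. Hence the integers $w_N$ vanish for large $N$. This contradicts the pole at $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(a)]
In each case $\cK$ decays rapidly in vertical strips. Its only poles in $\Re s>0$ are a simple pole at $1$ and possibly a simple pole at $\frac12$, and the latter is cancelled by $1/\zo(2s)$. Write
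\[
\cK(s)=k_0\big((s-1)^{-1}+k_1+O(s-1)\big).
\]
In the three cases of Proposition \ref{prop:mellin}, $k_0$ equals $\Gamma(\frac14)^2/(4\pi)$, $\sqrt{\pi/2}$ and $2\cdot3^{1/4}\Gamma(\frac14)^2h(1)/\pi$. With $\gamma$ Euler's constant,
\[
\frac{\zo(s)}{\zo(2s)}=\frac4{\pi^2}\Big(\frac1{s-1}+\gamma+\frac{\log2}3-2\frac{\zeta'(2)}{\zeta(2)}+O(s-1)\Big).
\]
So the integrand of $\cI(x)$ has residue $A\sqrt x(\log x+b)$ at $s=1$, where $A=2k_0/\pi^2$ is the constant in the table and
\begin{equation}\label{eq:b}
b=2k_1+2\gamma+\tfrac23\log2-4\zeta'(2)/\zeta(2).
\end{equation}
In $\Re s\geq\Theta/2+\epsilon$, the function $1/\zo(2s)$ is holomorphic and polynomially bounded, by the Borel--Carath\'eodory argument of \cite[\S14.2]{Titchmarsh}. Moving the contour to the boundary of this half-plane gives
\[
\mathcal E(x):=\cI(x)-A\sqrt x(\log x+b)\ll x^{\Theta/4+\epsilon}.
\]
Since $\sqrt n\,E_n=\mathcal E(n)+O(n^\epsilon)$, part (a) follows.
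\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(b)]
Assume $\Theta=\frac12$. We claim that $\mathcal D(s)=\cK(s)\zo(s)/\zo(2s)$ has a pole on the line $\Re s=\frac14$. The factor $\zo(s)$ has no zero there. For reciprocals of even degree, the claim thus follows from Lemma \ref{lem:Z}(b). In odd degree, $\cK$ has no zero on the line. For skew-reciprocals, $L(s,\chi_4)$ has $O(T)$ zeros of height at most $T$ on the line, by its functional equation and the Bohr--Landau density theorem, whereas $\zeta(2s)$ has $\gg T\log T$. This proves the claim.

Suppose that $E_n=o(n^{-3/8})$ along a residue class. Differentiation under the integral sign gives $\mathcal E'(x)\ll1$ for $x\geq1$, so $\mathcal E(x)=o(x^{1/8})$ for real $x\to\infty$. By Mellin inversion, $\mathcal D(s)=\frac12\int_0^\infty\cI(x)x^{-s/2-1}\dif x$ for $1<\Re s<2$. As $\cI(x)\ll x$ near $0$, the function $\mathcal D(s)$ differs from $\frac12\int_1^\infty\mathcal E(x)x^{-s/2-1}\dif x$ by a function holomorphic for $\Re s<2$, $s\neq1$. The last integral is $o(1/(\Re s-\frac14))$ as $\Re s$ decreases to $\frac14$. This contradicts the claim.
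\end{proof}

\section{Multiple roots modulo primes}\label{sec:sieve}

In this section and the next, $n=2m$ and $F$ is as in \eqref{eq:F}. Call an odd prime $p$ \emph{bad} if, in $\overline\FF_p$, the polynomial $F$ has a root of multiplicity at least $3$, two distinct multiple roots, or a root $r$ with $r^2=4\eta$. Let $\nu_p$ be the number of multiple roots of $f$ in $\overline\FF_p$, counted with multiplicity. Our aim is the following bound.

\begin{proposition}\label{prop:bad}
There is $c>0$ such that, with probability $1-O(\exp(-n^c))$, either $f$ has a cyclotomic factor or
\[
\sum_{p\text{ bad}}\nu_p\log p\leq\sqrt m.
\]
\end{proposition}

\subsection*{Anti-concentration}
The next three lemmas follow Konyagin's method \cite{Konyagin} of comparing two short relations; see also \cite{BV,BBK}. The use of dissociated sets in Lemma \ref{lem:LO} comes from Tao and Vu \cite{TV}. By a \emph{$d$-relation} we mean a polynomial of degree at most $d$ with coefficients in $\{0,\pm1\}$ and nonzero constant term.

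\begin{lemma}\label{lem:relations}
Let $d$ be large and let $P_1,P_2$ be $d$-relations. The monic greatest common divisor $H$ of $P_1(T)$ and $P_2(T^{d^2})$ over $\Q$ is a product of polynomials $\Phi_e$ with $e\leq2d^2$. In any field, a common root of $P_1(T)$ and $P_2(T^{d^2})$ has multiplicative order at most $2d^2$, or lies in a finite field of order at most $\exp(2d^5)$.
\end{lemma}

\begin{proof}
The complex roots of a $d$-relation have modulus less than $2$. So $\M(H)\leq2^{1/d}$, and Dobrowolski's bound gives the first claim. A common root that is not a root of $H$ is a root of both cofactors. Their resultant is a nonzero integer of absolute value at most $4^{d^4}$. This bounds the characteristic, and the root has degree at most $d$ over the prime field.
\end{proof}

Let $K$ be an integer with $\log m\leq K\leq m^{1/40}$. Call an element $r$ of a field \emph{$K$-special}, or just special, if some root of $T^2-rT+\eta$ has order at most $2K^{12}$ or lies in a finite field of order at most $\exp(2K^{30})$.

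\begin{lemma}\label{lem:LO}
Let $r_1,\dots,r_h$ be distinct nonspecial elements of a field $k$ of characteristic $\neq2$, with $6h\leq K^2$. Let $\ell$ be a nontrivial $k$-linear combination of the functionals $G\mapsto G^{(i)}(r_\nu)$ with $0\leq i\leq2$. If $I\subset[1,m]$ consists of at least $\sqrt m$ consecutive integers, then $\sum_{j\in I}a_j\ell(C_j)$ takes each value with probability at most $2^{-K^2}$.
\end{lemma}

\begin{proof}
Put $L=K^2$, $d=L^3$ and $u_j=\ell(C_j)$. The $C_j$ with $j\geq0$ span $k[x]$, so $u\neq0$ by Hermite interpolation. Let $T$ act as the shift in $j$, and put $\chi(T)=\prod_\nu(T^2-r_\nu T+\eta)^3$. Then $\chi(T)C_j=\prod_\nu(x-r_\nu)^3C_{j+3h}$, so $\chi(T)u=0$. Note that $\deg\chi\leq L$ and $\chi(0)\neq0$.

Suppose the conclusion fails. Take a maximal $S\subset I$ for which the $u_j$ with $j\in S$ have distinct subset sums. Then $|S|<L$, and every $u_j$ with $j\in I$ is a $\{0,\pm1\}$-combination of these elements. Let $j_0=\min I$ and $q\in\{1,d^2\}$. The vectors
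\[
(u_{j_0+qi},\dots,u_{j_0+qi+L-1}),\qquad0\leq i\leq d,
\]
involve only indices in $I$, and so have at most $(2d+3)^{L^2}<2^{d+1}$ subset sums. Two of these coincide. We obtain $d$-relations $P_1,P_2$ such that $P_1(T)u$ and $P_2(T^{d^2})u$ each vanish at $L$ consecutive indices, hence identically. A root of the minimal polynomial of the sequence $u$ is then a common root of $\chi(T)$, $P_1(T)$ and $P_2(T^{d^2})$. By Lemma \ref{lem:relations}, some $r_\nu$ is special, a contradiction.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $d\leq m^{1/7}$ be large, and let $\mathfrak a\subset\Z[x]$ be an ideal of odd index $N$ with $N^2\leq2^d$. Suppose that $T^e-1$ is a unit in $\mathcal O=\Z[x,T]/(\mathfrak a,T^2-xT+\eta)$ for $1\leq e\leq2d^2$. Then $\Prob(F\in\mathfrak a)\leq2/N$.
\end{lemma}

\begin{proof}
The ring $\mathcal O$ has order $N^2$ and is generated by the unit $T$. Its trace to $\Z[x]/\mathfrak a$ is surjective and maps $T^j$ to $C_j$. By the pigeonhole principle there are $d$-relations with $P_1(T)=P_2(T^{d^2})=0$ in $\mathcal O$. In particular $1,T,\dots,T^{d-1}$ span $\mathcal O$. The polynomial $H$ of Lemma \ref{lem:relations} is a unit in $\mathcal O$.

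Let $\psi\colon\Z[x]/\mathfrak a\to\R/\Z$ be a nonzero additive homomorphism, and let $s_j\in(-\frac12,\frac12]$ represent $\psi(2C_j)$. Suppose that $|s_j|<1/(d+1)$ for $j_0\leq j<j_0+2d^3$. Define a linear functional on rational polynomials of degree less than $2d^3$ by $T^i\mapsto s_{j_0+i}$. Its values on $T^iP_1(T)$ and $T^iP_2(T^{d^2})$ are integers of modulus less than $1$, so they vanish. By B\'ezout's identity it also kills $T^iH$ for $i<d$. Hence $\psi\circ\Tr$ vanishes on the elements $2T^{j_0+i}H$ with $i<d$. These span $\mathcal O$, which contradicts $\psi\neq0$. Therefore
\[
\big|\EE e^{2\pi\ii\psi(F)}\big|\leq\prod_{j=1}^m|\cos\pi s_j|\leq\exp\Big(-\frac{\lfloor m/2d^3\rfloor}{(d+1)^2}\Big)\leq\frac1N,
\]
and Fourier inversion finishes the proof.
\end{proof}

Call a quantity \emph{moderate} if it is at most $e^{O(K)}$, and \emph{negligible} if it is $O_C(e^{-CK})$ for every $C$. In statements involving both, the constants in the negligible bound may depend on those in the moderate bounds, but on nothing else. For $G\in\Z[x]$, define
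\[
\sigma_2(G)=(G,G'),\qquad\sigma_3(G)=(G,G',G''),\qquad\sigma_4(G)=(G(x),G'(x),G(y),G'(y)).
\]
So $\sigma_t(G)\in\cR^t$, where $\cR=\Z[x]$ for $t=2,3$ and $\cR=\Z[x,y]$ for $t=4$. Let $\xi$ be a value of $x$, or of $(x,y)$, in an algebraically closed field $k$. Call $\xi$ \emph{admissible} in either of two situations: $k$ has characteristic $0$ and the coordinates of $\xi$ are distinct and nonspecial; or $t=2$, the characteristic $p$ is odd, and $\xi$ is transcendental over $\FF_p$.

\begin{lemma}\label{lem:SZ}
Let $\xi$ be admissible, and let $U=\sum_{j\in I}a_jC_j$, where $I\subset[1,m]$ consists of $\lfloor m/5\rfloor$ consecutive integers. If $P\in k[z_1,\dots,z_t]$ is nonzero and of moderate degree, then $P(\sigma_t(U)(\xi))=0$ with negligible probability.
\end{lemma}

\begin{proof}
Split $I$ into $t$ intervals of length at least $\sqrt m$. This writes $\sigma_t(U)(\xi)$ as a sum of independent vectors $Z_1,\dots,Z_t$. Let $\lambda$ be a nonzero additive polynomial on $k^t$ of moderate degree. Then
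\begin{equation}\label{eq:additive}
\lambda(Z_i)\text{ takes each value with probability at most }2^{-K^2}.
\end{equation}
In characteristic $0$, the polynomial $\lambda$ is linear and this is Lemma \ref{lem:LO}. In characteristic $p$, it is a linear combination of the $z_i^{p^\nu}$ with $\nu=O(K)$. Since $G(\xi)^{p^\nu}=G(\xi^{p^\nu})$ for $G\in\Z[x]$, Lemma \ref{lem:LO} applies at the points $\xi^{p^\nu}$.

We show by induction on $\delta<t$ that $Z_1+\dots+Z_{\delta+1}$ lies with negligible probability in any given irreducible variety $V\subset k^t$ of moderate degree and dimension at most $\delta$. The lemma follows on taking the components of $P=0$. The case $\delta=0$ follows from \eqref{eq:additive}.

Let $\Sigma=\{u:V+u=V\}$. This group lies in a translate of $V$, hence in a hypersurface of degree at most $\deg V$. Let $\lambda\neq0$ be a polynomial of least degree that vanishes on $\Sigma$. For $u\in\Sigma$, the polynomial $\lambda(z+u)-\lambda(z)$ has smaller degree and vanishes on $\Sigma$, so it is zero. It follows that for any $v\in k^t$, the polynomial $\lambda(z+v)-\lambda(z)-\lambda(v)$ vanishes on $\Sigma$, so it too is zero. Thus $\lambda$ is additive.

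Let $S=Z_1+\dots+Z_\delta$, and let $Z,Z'$ be independent copies of $Z_{\delta+1}$. By Cauchy--Schwarz,
\[
\Prob(S+Z\in V)^2\leq\Prob\big(S\in(V-Z)\cap(V-Z')\big).
\]
By \eqref{eq:additive}, $Z-Z'\in\Sigma$ with negligible probability. Otherwise the components of the intersection have dimension at most $\delta-1$, and by B\'ezout's theorem their degrees sum to at most $(\deg V)^2$. The induction hypothesis applies to each of them.
\end{proof}

\subsection*{Large primes}
We now prove a substitute for Ekedahl's geometric sieve \cite{Ekedahl}, which would need coefficients from a large box. We interpolate a random sample by Siegel's lemma and show that the interpolating polynomial also describes most polynomials outside the sample. Related ideas appear in Walsh's inverse sieve \cite{Walsh} and in the counting of tangencies in \cite{ESZ}. The passage beyond the sample is the Occam's razor argument of \cite{BEHW}.

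A \emph{$t$-witness} for $G$ is a zero of $\sigma_t(G)$ over some $\overline\FF_p$, with $p$ odd, whose coordinates are distinct and nonspecial. It \emph{lies on} $\pi\in\cR$ if $\pi$ vanishes at it. A $3$-witness is a $2$-witness, and so is each coordinate of a $4$-witness.

The \emph{complexity} of a nonzero integer polynomial is its total degree plus the logarithm of the sum of the absolute values of its coefficients. By Gelfond's inequality, in boundedly many variables a divisor has complexity at most a constant times that of the polynomial.

Put $w=\lfloor m/5\rfloor$. Let $F_i$ be any random polynomial obtained from $F$ by fixing the values of the $a_j$ with $j>iw$.

\begin{lemma}\label{lem:sieve}
Let $\pi$ denote a given nonzero polynomial of moderate complexity. Each of the following events has negligible probability.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $F_1$ vanishes at a given nonspecial $r\in\overline\FF_p$, where $p$ is odd.
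\item $F_2$ has a $2$-witness on $\pi\in\Z$.
\item $F_3$ has a $2$-witness on $\pi\in\Z[x]$.
\item $F_4$ has a $3$-witness; or $F_4$ has a $4$-witness on $\pi\in\Z[x,y]$.
\item $F_5$ has a $4$-witness.
\end{enumerate}
By conditioning, each statement then also holds for $F_i$ with larger $i$, and for $F$.
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma \ref{lem:LO}. We deduce statement $(i)$ from the earlier ones.

\emph{Reductions.} The polynomial $\pi$ has moderately many irreducible factors, each of moderate complexity, so we may take it irreducible. In (2), it is then an odd prime $p$. In (3), we may assume by (2) that $\pi$ is nonconstant. We may also assume that its complex roots are nonspecial. Otherwise $\pi$ divides $\Res_T(T^e-1,T^2-xT+\eta)$ for some $e\leq2K^{12}$, and no witness lies on it. In (4), we may assume by (3) that $\pi$ involves both variables, and also that $\pi\neq\pm(x-y)$. For the two events in which no $\pi$ is mentioned, put $\pi=0$. In all cases, the image $\xi$ of $x$ or $(x,y)$ in an algebraic closure of the fraction field of $\cR/(\pi)$ is now admissible.

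\emph{Candidates.} Let $D$ be a large moderate integer, chosen below. Let $Q\in\cR\setminus(\pi)$ have complexity at most $C_*mD$, where $C_*$ is a large absolute constant. Associate to $Q$ the \emph{candidate} $\tilde Q$, which is $Q\bmod p$ in (2), the nonzero integer $\Res(\pi,Q)$ in (3), and $Q$ itself in (4) and (5). A witness on $\pi$ and $Q$ lies on $\tilde Q$. Counting coefficients shows that there are at most $\exp(\Gamma D^{t-1})$ candidates, where $\Gamma\geq1$ is moderate and independent of $D$.

For each candidate, $F_{i-1}$ has a $t$-witness on both $\pi$ and $\tilde Q$ with negligible probability. In (2), apply (1) to each root of $\tilde Q$. For the second event in (4), apply (3) to $\Res_y(\pi,Q)\neq0$. In the other cases, apply statement $(i-1)$ to $\tilde Q$.

\emph{Interpolation.} Write $F_i=U+B$, where $U=\sum_{(i-1)w<j\leq iw}a_jC_j$. Let $N=\lfloor D^t/50\rfloor$, and let $B_1,\dots,B_N$ be independent copies of $B$, independent of $U$. We look for a nonzero $P\in\cR[z_1,\dots,z_t]$, of degree less than $D$ in each $z_j$ and less than $mD$ in each of the $\beta\leq2$ variables of $\cR$, such that
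\[
P(-\sigma_t(B_l))=0\quad\text{in }\cR\qquad(1\leq l\leq N).
\]
This is a system of at most $N(5mD)^\beta$ linear equations, with integer coefficients of size $e^{O(mD)}$. There are $D^t(mD)^\beta$ unknowns, which is at least twice as many. By Siegel's lemma there is a solution of complexity $O(mD)$. If $\pi\neq0$, we divide it by the largest possible power of $\pi$. Thus $P$ is nonzero modulo $\pi$, and is independent of $U$.

The polynomial $Q=P(\sigma_t(U))$ has complexity $O(mD)$. By Lemma \ref{lem:SZ}, it lies in $(\pi)$ with negligible probability. At a $t$-witness for $U+B_l$, the vectors $\sigma_t(U)$ and $-\sigma_t(B_l)$ agree, so this witness lies on $Q$.

\emph{Leaving the sample.} Fix $C\geq1$, and put $\tau=e^{-CK}$ and $D=\lceil100\Gamma/\tau^2\rceil$. For a given $U$, call a candidate \emph{inadequate} if, with probability greater than $\tau$ over $B$, the polynomial $U+B$ has a $t$-witness on $\pi$ that does not lie on the candidate. The probability that some inadequate candidate vanishes at all $t$-witnesses on $\pi$ of all the $U+B_l$ is at most
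\[
\exp(\Gamma D^{t-1})(1-\tau)^N\leq\tau.
\]
Together with the interpolation step, this shows that with probability at least $1-2\tau$ over $U$ there is an adequate candidate. For each such $U$, the polynomial $U+B$ is of the form $F_{i-1}$. It therefore has a $t$-witness on $\pi$ with probability at most $\tau$ plus a negligible quantity. So the event has probability at most $4\tau$ for large $m$. As $C$ was arbitrary, the proof is complete.
\end{proof}

\subsection*{The remaining primes}
We can now bound the total contribution of the bad primes.

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Suppose that $f$ has no cyclotomic factor. If $f$ has a root of order $e$ in $\overline\FF_p$, then $p$ divides $\Res(f,X^e-1)$, and
\begin{equation}\label{eq:res}
0<|\Res(f,X^e-1)|\leq(n+1)^e.
\end{equation}
That root has degree at most $e$ over $\FF_p$. Hence every $K$-special root $r\in\overline\FF_p$ of $F$ satisfies $|\FF_p(r)|\leq\exp(2K^{30})$. Roots with $r^2=4\eta$ are special, with $e\leq4$.

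Put $K_1=\lfloor m^{10^{-5}}\rfloor$, $K_2=K_1^{30}$ and $\Lambda=2K_2^{30}$. We discard four events, each of probability $O(e^{-K_1})$.

First, by Lemma \ref{lem:sieve} with $K=K_1$, we may assume that $F$ has no $3$-witness and no $4$-witness. Then $F$ has a $K_1$-special root modulo each bad prime, so all bad primes are at most $e^{2K_2}$.

Second, apply Lemma \ref{lem:sieve}(2) with $K=K_2$ to each odd prime up to $e^{2K_2}$. We may then assume that all multiple roots of $F$ modulo bad primes are $K_2$-special. Call a maximal ideal $\mathfrak m=(p,\phi)$ of $\Z[x]$ \emph{small} if its index $N\mathfrak m$ is odd and at most $e^\Lambda$. A multiple root of $f$ lies over a root $r$ of $F$ that is multiple or has $r^2=4\eta$. So only small ideals contribute to $\sum_{p\text{ bad}}\nu_p\log p$.

Third, there are at most $q$ maximal ideals of index $q$, so at most $e^{2\Lambda}$ are small. If $\phi^{5\Lambda}$ divides $F$ modulo $p$, then $a_0,\dots,a_{5\Lambda-1}$ are determined by the other signs. Since $e^{2\Lambda}2^{-5\Lambda}\leq e^{-\Lambda}$, we may assume that this happens for no small ideal. Then each small ideal contributes at most $2\cdot5\Lambda\log N\mathfrak m\leq10\Lambda^2$.

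Fourth, let $d=6\Lambda^2$. Call $\mathfrak m$ \emph{cyclotomic} if $T^2-xT+\eta$ has a root of order at most $2d^2$ in an algebraic closure of $\Z[x]/\mathfrak m$. This includes the roots with $r^2=4\eta$. By \eqref{eq:res}, $F$ lies in at most $(2d^2)^3\log(n+1)$ small cyclotomic ideals. Given $\Lambda$ distinct small ideals $\mathfrak m_i=(p_i,\phi_i)$ that are not cyclotomic, Lemma \ref{lem:equi} applies to $\mathfrak a=\bigcap(p_i,\phi_i^2)$, whose index is $\prod(N\mathfrak m_i)^2\leq e^{2\Lambda^2}$. So $F$ has a multiple root at $\Lambda$ or more such ideals with probability at most
\[
\frac2{\Lambda!}\Big(\sum_{\mathfrak m\text{ small}}(N\mathfrak m)^{-2}\Big)^\Lambda\leq\frac2{\Lambda!}\Big(\sum_{\substack{q\leq e^\Lambda\\ \text{prime power}}}\frac1q\Big)^\Lambda\leq\frac{(O(\log\Lambda))^\Lambda}{\Lambda!}\leq e^{-\Lambda}.
\]

Outside these four events, $\sum_{p\text{ bad}}\nu_p\log p\ll\Lambda^{14}\log n$. This is $o(\sqrt m)$, since $\Lambda\leq2m^{0.009}$.
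\end{proof}

\section{Proof of Theorem \ref{thm:galois}}\label{sec:proofgalois}

\begin{proof}[Proof of Theorem \ref{thm:galois}(a)]
By Propositions \ref{prop:factors} and \ref{prop:bad}, we may assume that $f$ is irreducible and that $\sum_{p\text{ bad}}\nu_p\log p\leq\sqrt m$. For a root $\alpha$, write $\alpha'=\eta/\alpha$. Let $\Gamma$ be the normal subgroup of $G_f$ generated by the inertia groups above the primes that are not bad.

The prime $2$ is unramified. An inertia element permutes only roots with equal reductions, and it commutes with $\alpha\mapsto\alpha'$. At an odd prime that is not bad, it is therefore trivial or of the form
\begin{equation}\label{eq:reflection}
(\alpha\ \beta)(\alpha'\ \beta')\qquad\text{with }\beta\notin\{\alpha,\alpha'\}.
\end{equation}

We claim that $\Gamma$ is transitive on the roots. Let $E=\Q(\alpha)$, and let $k\subset E$ be the field of elements fixed by $\Gamma$. Then $[k:\Q]$ is the number of orbits of $\Gamma$, and only bad primes ramify in $k$. Suppose that $k\neq\Q$. Minkowski's bound gives $|\Delta_k|\geq(\pi/2)^{[k:\Q]}$, and $\Delta_k^{[E:k]}$ divides $\Delta_E$. Hence
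\begin{equation}\label{eq:minkowski}
\sum_{p\text{ bad}}\operatorname{ord}_p(\Delta_E)\log p\geq n\log(\pi/2).
\end{equation}
Consider a prime of $E$ above an odd $p$, with ramification index $e\geq2$ and residue degree $d$. It contributes at most $d(e-1+e\operatorname{ord}_pe)\leq de(1+\log n)$ to $\operatorname{ord}_p\Delta_E$, by \cite[Theorem III.2.6]{Neukirch}. The corresponding factor of $f$ over $\Q_p$ has degree $de$, and its reduction is a power of an irreducible polynomial of degree at most $d$. So it contributes $de$ to $\nu_p$. The left side of \eqref{eq:minkowski} is thus at most $\sqrt m(1+\log n)$. This contradiction proves the claim.

The generators \eqref{eq:reflection} now define a connected graph on the $m$ pairs $\{\alpha,\alpha'\}$. Using a spanning tree, choose representatives $\alpha_1,\dots,\alpha_m$ of the pairs such that the generators on the tree have the form $(\alpha_i\ \alpha_j)(\alpha_i'\ \alpha_j')$. These generate $\mathfrak S_m$. By transitivity, some generator has the form $(\alpha_i\ \alpha_j')(\alpha_i'\ \alpha_j)$. So $\Gamma$ contains $(\alpha_i\ \alpha_i')(\alpha_j\ \alpha_j')$, which together with $\mathfrak S_m$ generates $W_n^+$. Since $W_n^+$ has index $2$ in $W_n$, we are done.
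\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}(b) and Corollary \ref{cor:vdw}]
It remains to study cyclotomic factors. Suppose that $\theta_1,\dots,\theta_k$ are distinct, and that each sequence $j\mapsto C_j(\theta_i)$ has period $N$, where $k\leq N\leq m$. The matrix $(C_j(\theta_i))_{0\leq j<k}$ is invertible. So the values $F(\theta_i)$ and the remaining signs determine the sums of the $a_j$ with $j\geq1$ in the classes $0,\dots,k-1$ modulo $N$. Therefore, for any $y_1,\dots,y_k$,
\begin{equation}\label{eq:periodic}
\Prob(F(\theta_i)=y_i\text{ for all }i)\leq(O(N/m))^{k/2}.
\end{equation}

By \eqref{eq:divides}, the factors $\Phi_q$ with $q>\log^3n$ have total probability $O(1/n)$. For smaller $q$, let $\zeta$ be a root of $\Phi_q$, and apply \eqref{eq:periodic} with $N=2q$ to the $k\geq\varphi(q)/2$ conjugates of $\theta=\zeta+\eta/\zeta$. Only boundedly many $q$ have $k=2$, so all $q$ with $k\geq2$ together contribute $O(1/n)$. If $k=1$, then $\theta$ is an integer, and it must be odd to be a root of $F$, since $F$ takes odd values at even integers. This leaves only $\eta=1$ and $\theta=\pm1$.

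For $\eta=1$, both $F(1)$ and $F(-1)$ are distributed as $2Y+Y'$, where $Y$ and $Y'$ are independent sums of $\lfloor m/3\rfloor$ and $m+1-\lfloor m/3\rfloor$ signs. This number is even exactly when $n\equiv2\bmod3$, and its variance is $n+O(1)$. By the local central limit theorem, it vanishes with probability $\frac12\varrho_n/\sqrt n+O(1/n)$. By \eqref{eq:periodic}, both values vanish with probability $O(1/n)$. So $f$ has a cyclotomic factor with probability $\varrho_n/\sqrt n+O(1/n)$. By Proposition \ref{prop:factors} and \eqref{eq:divides}, this is also the probability that $f$ is reducible.

Finally, \S\ref{sec:counting} shows that, outside an event of probability $O(n^{-2})$, a square discriminant confines $(F(2),F(-2))$ to $O(n^{1/2+\epsilon})$ values when $\eta=1$. Apply \eqref{eq:periodic} with $N=6$ to the points $2,-2,1$ and to the points $2,-2,-1$. It follows that, in both families, $f$ has a square discriminant and a cyclotomic factor with probability $O(n^{-1+\epsilon})$. Both assertions now follow from part (a).
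\end{proof}

\section{Odd degrees without cyclotomic factors}\label{sec:question}

The polynomials of odd degree counted in Theorem \ref{thm:count} are all divisible by $X+1$. In the last section of \cite{Hokken}, Hokken asks whether a Littlewood polynomial of odd degree can have square discriminant and no cyclotomic factor. Our results supply examples.

\begin{proposition}
There are infinitely many Littlewood polynomials of odd degree that have nonzero square discriminant and no cyclotomic factor.
\end{proposition}

\begin{proof}
Let $k=599t^2$ with $t$ odd and large, so that $k-1\equiv6\bmod8$. By Theorems \ref{thm:count} and \ref{thm:galois}, there is a $g\in R_{k-1}$ with Galois group $W_{k-1}^+$. Let
\[
h_1=X^5-X^4-X^3-X^2-X-1,\qquad h_2=X^2+X-1.
\]
These are irreducible and noncyclotomic, and $\Delta(h_1)=16\cdot599$. The product $g(X)h_1(X^k)h_2(X^{6k})$ is a Littlewood polynomial of degree $18k-1$ with no cyclotomic factor.

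Its three factors are pairwise coprime. For the last two, this holds because a quintic field has no quadratic subfield. For $g$, it holds because $G_g$ has a large alternating composition factor, which the Galois groups of the other two do not have. So the discriminant of the product is the product of the three discriminants, up to a nonzero square. For monic $h$ of degree $d$,
\[
\Delta(h(X^l))=(-1)^{dl(l-1)/2}\,l^{dl}\,h(0)^{l-1}\Delta(h)^l.
\]
Hence $\Delta(h_1(X^k))$ and $\Delta(h_2(X^{6k}))$ are both $-1$ times a nonzero square. As $\Delta(g)$ is a nonzero square, the result follows.
\end{proof}

\end{document}
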